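\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title[Gainability over a finite group]{Gainability over a finite group has finitely many excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every finite group $\Gamma$, the class of $\Gamma$-gainable biased graphs has only finitely many excluded minors.
This was conjectured by Brettell, Campbell, Funk, and Mayhew, and was known for groups of order at most three.
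Our main tool is an extension of the Unique Linkage Theorem to graphs labelled by an arbitrary finite group.
We also show that a minor-closed class of $\Gamma$-gainable biased graphs has finitely many excluded minors whenever it omits some balanced planar graph.
\end{abstract}

\maketitle

\section{Introduction}

The Graph Minor Theorem~\cite{GM20} says that every minor-closed class of graphs has finitely many excluded minors, and Rota's Conjecture asserts the same of the matroids representable over a fixed finite field.
This article concerns the analogue of Rota's Conjecture for biased graphs.

Biased graphs were introduced by Zaslavsky~\cite{Zas89}.
They are graphs in which some cycles are declared \emph{balanced}, in such a way that if two cycles of a theta subgraph are balanced then so is the third.
When the oriented edges of a graph are labelled by elements of a group $\Gamma$, we may declare a cycle balanced if the labels around it multiply to the identity.
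The biased graphs obtained like this are \emph{$\Gamma$-gainable}, and they form a minor-closed class.
Zaslavsky~\cite{Zas81} showed that this class has one excluded minor when $|\Gamma|=2$.
Recently Brettell, Campbell, Funk, and Mayhew~\cite{BCFM} showed that it has three when $|\Gamma|=3$, and conjectured that the number is finite for every finite group.
We prove their conjecture.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group.
The class of $\Gamma$-gainable biased graphs has only finitely many excluded minors.
\end{theorem}

DeVos, Funk, and Pivotto~\cite[Corollary~1.3]{DFP} found infinitely many excluded minors for every infinite group.
So the list of excluded minors is finite if and only if the group is finite.
Our proof gives no explicit bound on the length of the list.

An excluded minor for an intersection of minor-closed classes is an excluded minor for one of them, so we have the following consequence.

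\begin{corollary}
Let $\mathcal{H}$ be a finite set of finite groups.
The class of biased graphs that are gainable over every member of $\mathcal{H}$ has only finitely many excluded minors.
\end{corollary}

By~\cite[Theorems~1.6 and~1.7]{BCFM}, this covers the biased graphs gainable over all groups of order at least three, and those gainable over all groups with an element of order at least three.

The same authors make a stronger conjecture, which for the trivial group is the Graph Minor Theorem.

\begin{conjecture}[{\cite[Conjecture~1.3]{BCFM}}]\label{conj}
If $\Gamma$ is a finite group, then every minor-closed class $\cG$ of $\Gamma$-gainable biased graphs has finitely many excluded minors.
\end{conjecture}

We do not prove Conjecture~\ref{conj} in full.
We reduce it to a statement about antichains, and prove the case that corresponds to Robertson and Seymour's theorem on excluding a planar graph~\cite{GM4}.

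\begin{theorem}\label{thm:classes}
Let $\Gamma$ be a finite group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Conjecture~\ref{conj} holds for $\Gamma$ if and only if there is no infinite antichain of $\Gamma$-gainable biased graphs.
\item Conjecture~\ref{conj} holds for every class $\cG$ that omits some planar biased graph in which all cycles are balanced.
\end{enumerate}
\end{theorem}

Geelen, Gerards, and Whittle have announced that graphs labelled by a finite abelian group are well-quasi-ordered (see~\cite{Huy09}).
We know of no published proof, and we do not use this result.
Together with Lemma~\ref{lem:encode} below, it would give Conjecture~\ref{conj}, and hence Theorem~\ref{thm:main}, for abelian groups.

\subsection{Linkages in gain graphs.}

Say that an $s$-$t$ path in a group-labelled graph is \emph{vital} if every $s$-$t$ path with the same product of labels contains all vertices of the graph.
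The main step towards Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:vital}
For each finite group $\Lambda$ there is an integer $k$ such that every $\Lambda$-gain graph with a vital path has tree-width at most $k$.
\end{theorem}

This extends the Unique Linkage Theorem of Robertson and Seymour~\cite{GM21}; see Remark~\ref{rem:ULT}.
Other proofs of that theorem are due to Kawarabayashi and Wollan~\cite{KW} and to Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht~\cite{CGKTW}.
For finite abelian groups, Huynh~\cite{Huy09,Huy26} and Liu and Yoo~\cite{LY} give algorithms that find linkages with prescribed labels.
We need non-abelian groups as well, and we prove Theorem~\ref{thm:vital} directly.
The idea of finding many parallel subpaths, and of cancelling one local rerouting against others, is adapted from~\cite{KW}.
The only result from the structure theory of graph minors that we need is the Grid Theorem.

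In Section~\ref{sec:prelim} we show that an excluded minor, although it has no $\Gamma$-gaining, is described by a gaining over a larger finite group.
Section~\ref{sec:vital} proves Theorem~\ref{thm:vital}.
In Section~\ref{sec:bw} we follow Geelen, Gerards, and Whittle~\cite{GGW} to show that gain graphs of bounded branch-width are well-quasi-ordered.
In Section~\ref{sec:main} we bound the branch-width of an excluded minor, by combining Theorem~\ref{thm:vital} with a theorem of Neudauer and Slilaty~\cite{NS}.

\section{Preliminaries}\label{sec:prelim}

We write $1$ for the identity of any group, and $\ZZ_2$ for the group of order two.

\subsection{Graphs.}

Graphs are finite, and loops and parallel edges are allowed.
For $Y\subseteq E(G)$, let $G[Y]$ be the subgraph formed by $Y$, and let $\partial Y$ be the set of vertices incident both with an edge in $Y$ and with an edge outside $Y$.
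A connected graph is \emph{biconnected} if $|\partial Y|\geq 2$ for every non-empty proper subset $Y$ of its edges.
If $e$ is an edge of a biconnected graph $G$, then $G\del e$ or $G/e$ is biconnected (Tutte~\cite{Tut}; see~\cite[Proposition~2.1]{BCFM}).
A graph is \emph{$3$-connected} if its underlying simple graph is.

An \emph{$n$-grid model} in $G$ consists of disjoint connected subgraphs $R_{ij}$ for $1\leq i,j\leq n$, called \emph{branch sets}, together with an edge between $R_{ij}$ and $R_{i'j'}$ whenever $|i-i'|+|j-j'|=1$.
Each row and each column of the model is a connected subgraph.
The Grid Theorem~\cite{GM5,GM10} says that every graph of sufficiently large tree-width, or branch-width, has an $n$-grid model.

We use a standard consequence of Ramsey's Theorem.

\begin{lemma}\label{lem:ramsey}
For all $p$ and $m$ there is an integer $M$ with the following property.
Given $M$ $p$-tuples from a linearly ordered set, no two with a common entry, we can choose $m$ of them, $y_1,\dots,y_m$, and partition the $p$ positions into classes so that:
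\begin{enumerate}[label=\textup{(\roman*)}]
\item the entries belonging to different classes span disjoint intervals; and
\item within each class, either the entries of $y_i$ precede those of $y_j$ whenever $i<j$, or they follow them whenever $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $m\geq 3$.
By Ramsey's Theorem we can choose the tuples so that the comparison of $y_i(a)$ with $y_j(b)$ depends only on $a$, $b$, and the sign of $i-j$.
In particular, each position is monotone.
Write $a\prec b$ if $y_i(a)<y_j(b)$ for all $i\neq j$.
This inequality then holds for $i=j$ too, because $y_2(a)$ lies between $y_1(a)$ and $y_3(a)$.

If neither $a\prec b$ nor $b\prec a$, write $a\approx b$.
In this case either $y_i(a)<y_j(b)$ and $y_i(b)<y_j(a)$ for all $i<j$, or both inequalities are reversed; which one holds depends on whether $b$ is increasing or decreasing.
If $a\approx b\approx c$, then comparing $y_1$ and $y_3$ with $y_2(b)$ gives $a\approx c$.
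So $\approx$ is an equivalence relation, and its classes satisfy (ii).
They are linearly ordered by the transitive relation $\prec$, which gives~(i).
\end{proof}

\subsection{Gainings.}

Let $\Lambda$ be a group.
A \emph{$\Lambda$-gaining} $\gamma$ of a graph assigns mutually inverse elements of $\Lambda$ to the two directions of each edge.
The graph together with $\gamma$ is a \emph{$\Lambda$-gain graph}.
The \emph{gain} $\gamma(W)$ of a walk is the product of the elements along it.
The gain of a cycle is defined up to conjugation and inversion, and we compare gains of cycles in that sense.
Let $\cB_\gamma$ be the set of cycles with gain $1$.
We call $\gamma$ a gaining \emph{of} the biased graph $(G,\cB)$ if $\cB=\cB_\gamma$.

\emph{Switching} by a function $\eta\colon V(G)\to\Lambda$ gives the gaining $\gamma^\eta$, in which an edge $e$ directed from $u$ to $v$ has gain $\eta(u)^{-1}\gamma(e)\eta(v)$.
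This preserves the gains of cycles.
If all cycles of a subgraph have gain $1$, then we can switch so that all its edges have gain $1$.

A \emph{minor} of a gain graph is obtained by switching, deleting edges and isolated vertices, and contracting non-loop edges of gain $1$.
Each cycle of a minor comes from a cycle of the original graph with the same gain.
A \emph{minor} of a biased graph is obtained by deleting edges and isolated vertices and contracting non-loop edges; a cycle of the minor is balanced when the cycle it comes from is balanced.

\begin{lemma}\label{lem:grid}
Let $|\Lambda|=q$.
If a $\Lambda$-gain graph has an $nq^{n-1}$-grid model, then after switching it has an $n$-grid model in which every edge has gain $1$.
\end{lemma}

\begin{proof}
Take the branch sets to be trees, so that the first $n$ rows are disjoint trees, and switch so that their edges have gain $1$.
Each column has $n-1$ edges joining these rows.
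In some $n$ columns these edges have the same sequence of gains.
Switching by a suitable constant on each row makes all of those gains $1$.
The $n$ rows and $n$ columns yield the required model.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $u$ and $v$ be distinct vertices of a graph $A$ that becomes biconnected when an edge $uv$ is added.
If the gainings $\gamma$ and $\gamma'$ agree on every $u$-$v$ path of $A$, then $\gamma'=\gamma^\eta$ for some $\eta$ with $\eta(u)=\eta(v)=1$.
\end{lemma}

\begin{proof}
Order $V(A)$ from $u$ to $v$ so that every other vertex has an earlier and a later neighbour~\cite{LEC}.
For a vertex $x$, take an increasing $u$-$x$ path $Q$ and set $\eta(x)=\gamma(Q)^{-1}\gamma'(Q)$.
If $x\neq u$ and $Q'$ is an increasing $x$-$v$ path, then $QQ'$ is a path, so $\eta(x)=\gamma(Q')\gamma'(Q')^{-1}$.
Thus $\eta(x)$ does not depend on $Q$.
For an edge $e$ from $x$ to a later vertex $y$ we now have $\eta(y)=\gamma(e)^{-1}\eta(x)\gamma'(e)$, as required.
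\end{proof}

\begin{theorem}[Neudauer and Slilaty~\cite{NS}]\label{thm:NS}
For each finite group $\Lambda$ there is an integer $\nu(\Lambda)$ such that the $\Lambda$-gainings of any loopless $3$-connected biased graph fall into at most $\nu(\Lambda)$ switching classes.
\end{theorem}

In~\cite{NS} gainings are also identified under automorphisms of $\Lambda$.
This changes the bound by a factor of at most $|\operatorname{Aut}(\Lambda)|$.

\subsection{The excluded minors.}

For a non-trivial group $\Gamma$, every excluded minor for $\Gamma$-gainability is biconnected and loopless, with minimum degree at least three~\cite[Lemma~2.6]{BCFM}.

\begin{lemma}\label{lem:encode}
Let $\Gamma$ be a non-trivial group, let $\Lambda=(\Gamma\times\ZZ_2)^3$, and let $S$ be the set of triples in $\Lambda$ with at least one entry equal to $1$.
If $\Omega=(G,\cB)$ is an excluded minor for $\Gamma$-gainability, then $G$ has a $\Lambda$-gaining $\lambda$ such that
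$\cB=\{C:\lambda(C)\in S\}$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be edges at a common vertex.
Extend a $\Gamma$-gaining of $\Omega\del e_i$ arbitrarily to a gaining $\gamma_i$ of $G$.
Let $\chi_i$ be the $\ZZ_2$-gaining in which only $e_i$ has non-identity gain.
Then $(\gamma_i,\chi_i)$ gives gain $1$ to a cycle exactly when the cycle is balanced and avoids $e_i$.
Every cycle avoids some $e_i$, so we may take $(\gamma_i,\chi_i)$ as the $i$th entry of $\lambda$.
\end{proof}

The set $S$ contains $1$ and is closed under conjugation and inversion.
If two excluded minors are described as in Lemma~\ref{lem:encode}, and one of the $\Lambda$-gain graphs is a minor of the other, then the same is true of the biased graphs.

\section{Vital paths}\label{sec:vital}

In this section $\Lambda$ is a group of finite order $q$, and $P$ is a vital $s$-$t$ path in a $\Lambda$-gain graph $G$.
In particular, $P$ contains every vertex.
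A \emph{chord} is an edge not in $P$.
The path remains vital when we switch, delete a chord, or contract an edge of $P$, since every $s$-$t$ path of the new graph comes from one of the old graph.

We shall use the fact that, in a group of order $c$, any sequence of $c$ elements has a non-empty set of consecutive terms with product $1$.

\subsection{Bundles and pipes.}

\begin{definition}
A \emph{bundle} of \emph{width} $h$ and \emph{length} $m$ consists of $h$ disjoint subpaths of $P$, called \emph{strands}.
Each strand is directed from \emph{left} to \emph{right}, not necessarily in the direction of $P$, and its vertices are divided into $m$ non-empty consecutive intervals.
The $j$th \emph{slice} is the subgraph of $G$ induced by the $j$th intervals of all the strands.

A \emph{cut} of a slice is a set $X$, consisting of one vertex of the slice from each strand, such that no edge of the slice joins a vertex left of $X$ to a vertex right of $X$.
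A slice is \emph{tight} if each of its vertices is in a cut.

Let $T$ be a tree whose vertices are the strands.
The bundle is a \emph{$T$-pipe} if every slice has an edge between any two strands that are adjacent in $T$.
\end{definition}

The slices of a pipe are connected.
We obtain another pipe if we merge consecutive slices, keep only some consecutive slices, or pass to a subtree of $T$.

\begin{lemma}\label{lem:tight}
Every bundle of width $h$ and length at least $c(h)=h!\,q^h$ has a tight slice.
\end{lemma}

\begin{proof}
Switch so that the edges of $P$ have gain $1$.
Suppose the vertex $v$ is in no cut of its slice.
Let $L$ and $R$ be the sets of left and right ends of the $h$ intervals of that slice.
A set of at most $h$ vertices meeting all $L$-$R$ paths in the slice has one vertex on each strand, and is a cut.
No such set contains $v$.
So by Menger's Theorem the slice has $h$ disjoint $L$-$R$ paths avoiding $v$.

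Say these paths lead from strand $a$ to strand $\pi(a)$ with gain $g_a$.
They define the permutation $(a,x)\mapsto(\pi(a),xg_a)$ of $\{1,\dots,h\}\times\Lambda$, and permutations of this form make up a group of order $c(h)$.
If no slice is tight, then the permutations of some consecutive slices have product $1$.
In those slices, replace the strands by the new paths.
This gives disjoint paths with the same ends and gains as the strands, but missing a vertex.
Hence $P$ is not vital, a contradiction.
\end{proof}

Let $T$ be a tree with $h$ vertices.
We say that $(G,P)$ is in \emph{standard form}, with \emph{shape} $T$ and \emph{length} $m\geq 2$, if the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is the union of $P$ and the Cartesian product of $T$ with an $m$-vertex path, and every edge of the product has gain $1$.
\item The $h$ copies of the path, called \emph{rows}, are subpaths of $P$. The edges in the $m$ copies of $T$, called \emph{columns}, are chords.
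\item Between any two rows on $P$ there is a vertex that is in no row.
\end{enumerate}
The vertices in the first and last columns are the \emph{west} and \emph{east ports}.
The rest of $P$ consists of two \emph{tails}, joining $s$ and $t$ to ports, and $h-1$ \emph{links}, each of which joins two ports and has an internal vertex.

\begin{lemma}\label{lem:standard}
If there is a $T$-pipe of width $h$ and length $(m+2)q^{h-1}$, then by switching, deleting chords, and contracting edges of $P$ we can reach standard form with shape $T$ and length $m$.
\end{lemma}

\begin{proof}
Switch so that the edges of $P$ have gain $1$.
In each slice choose a chord for each edge of $T$.
In some $m+2$ slices the chosen chords have the same gains.
As $T$ is a tree, switching by a constant on each strand makes these gains $1$.
Delete all other chords.
Merge slices so that each contains exactly one of the $m+2$, and contract each interval to a vertex.
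Finally, delete the chords of the first and last slices, which ensures~(iii).
\end{proof}

Let $r=2q+1$.
Let $Y_r$ be the tree obtained from a path with $2r+1$ vertices by attaching a pendant vertex to its middle vertex.

\begin{lemma}\label{lem:branch}
There is an integer $m_0$, depending only on $q$, such that there is no $K_{1,r}$-pipe and no $Y_r$-pipe of length at least $m_0$.
\end{lemma}

\begin{proof}
Let $T$ be one of these two trees.
Place at most $2q$ labelled tokens on distinct vertices of $T$, and let a \emph{move} slide a token along an edge to an empty vertex.
Any placement can be turned into any other by moves.
For the star, this is because some leaf is always empty.
In $Y_r$, we can bring all the tokens onto the long path.
We can then exchange two consecutive tokens by pushing the others towards the ends, and letting one of the two wait at the pendant vertex while the other passes.

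If there is a sufficiently long $T$-pipe, then by Lemma~\ref{lem:standard} we may assume that $(G,P)$ is in standard form with shape $T$ and large length.
Any pairing of at most $2q$ ports can now be realised by disjoint paths in the product, as follows.
Start a path at each chosen west port, and advance these paths along the rows, regarding them as tokens.
A move is made by using an edge of the next column.
If two west ports are paired, move their tokens to adjacent vertices, join the paths in the next column, and remove the tokens.
Do the same from the east.
Then move the remaining western tokens to the positions of their eastern partners.
The number of columns used is bounded in terms of $q$.

The gain of $P$ is the product, in order, of the gains of its tails and links.
As long as $q$ links remain, discard a non-empty set of them that are consecutive among those remaining and have product $1$.
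We discard at least one link and keep at most $q-1$.
Join the tails and the remaining links, in their original order and direction, by disjoint paths in the product.
The resulting $s$-$t$ path has the same gain as $P$ and misses a vertex, a contradiction.
\end{proof}

\subsection{Finding a wide pipe.}

\begin{lemma}\label{lem:grow}
For all $n$ and $m$ there is an integer $w$, depending only on $n$, $m$, and $q$, such that if $G$ has a $w$-grid model, then there is a $T$-pipe of length $m$ where $T$ is a path with $n$ vertices.
\end{lemma}

\begin{proof}
A large grid model contains a subdivision of a large wall, which has maximum degree three and itself has a large grid model.
So, by deleting chords and reducing $w$, we may assume that $G$ has maximum degree at most five.
Let $Z$ consist of one vertex from each branch set in the first row of the model.
By considering the rows and columns that avoid a set $X$ of fewer than $w$ vertices, we see that
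\begin{equation}\label{eq:linked}
\text{all but at most $|X|$ vertices of $Z$ lie in one component of $G-X$.}
\end{equation}

We prove by induction on $h$ that, for every $m$ and sufficiently large $w$, there is a pipe of width $h$ and length $m$ with a vertex of $Z$ in each slice.
This suffices, since a large tree contains $K_{1,r}$ or a long path, and Lemma~\ref{lem:branch} excludes the former.
For $h=1$, take $P$ as the strand.

For the inductive step, let $M$ be large in terms of $h$ and $m$, and take such a pipe of width $h$ and length $6hM\,c(h)$.
Merge its slices in groups of $6hM$.
By Lemma~\ref{lem:tight}, one of the merged slices, $F$, is tight.
Restrict the pipe to the $6hM$ original slices in $F$.
A slice that avoids a cut $X$ of $F$ is connected, so it lies wholly left or wholly right of $X$.
It follows that the slices meeting $X$ are consecutive, and there are at most $h$ of them.

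Divide the slices into $M$ \emph{blocks}, each of $6h$ consecutive slices.
Fix a block and number its slices $1,\dots,6h$.
Let $X_1$ and $X_2$ be cuts of $F$ through vertices of slices $h$ and $5h+1$ respectively.
Then $X_1$ lies in slices $1,\dots,2h-1$, and $X_2$ lies in slices $4h+2,\dots,6h$.
Let $Y$ be the set of vertices of $F$ that are right of $X_1$ and left of $X_2$.
More than $2h$ vertices of $Z$ lie in $Y$, and more than $2h$ lie outside the block.
By~\eqref{eq:linked}, there is an edge $xy$ with $x\in Y$ and $y\notin Y\cup X_1\cup X_2$.
Since $X_1$ and $X_2$ are cuts of the induced subgraph $F$, the vertex $y$ is not in $F$.

Choose such an edge for each block.
Degrees are at most five, and $P-V(F)$ has at most $h+1$ components.
So, by the pigeonhole principle and the Erd\H{o}s--Szekeres Theorem, there are $m$ blocks whose vertices $x$ lie on one strand, and whose vertices $y$ are distinct and occur in monotone order on one component of $P-V(F)$.
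Take that component as a new strand, and merge slices so that each contains exactly one of the $m$ blocks.
This gives the required pipe of width $h+1$.
\end{proof}

\subsection{When the shape is a path.}

Assume now that $(G,P)$ is in standard form and that its shape is a path.
The product is then a grid, and we order its rows from top to bottom.
Two ports are \emph{neighbours} if they are in adjacent rows, and are both west or both east.
A pair of neighbours is \emph{regular} if they are ends of two distinct links whose other ends are also neighbours.
Otherwise the pair is \emph{irregular}.

\begin{lemma}\label{lem:regular}
There is an integer $b$, depending only on $q$, such that if the grid has more than $12r+9$ columns, then at most $b$ pairs of neighbours are irregular.
\end{lemma}

\begin{proof}
Suppose there are very many irregular pairs.
Let $\{x,y\}$ be one, with $x$ in row $A$ and $y$ in the row $B$ below it.
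By ignoring a bounded number of pairs, we may assume that $x$ and $y$ are ends of links, leading to rows $A'$ and $B'$ respectively, and that each of $A$, $A'$, and $B'$ is the middle row of a \emph{window} of $4r+3$ consecutive rows.
The \emph{zone} of the pair is the tuple of $12r+9$ rows obtained by listing these three windows, each from top to bottom.
A row is in a bounded number of zones, so there are many pairwise disjoint zones.

Order the rows as they occur along $P$, and apply Lemma~\ref{lem:ramsey} to these zones.
We obtain a long bundle, of width $h\leq 12r+9$, in which each slice contains one selected zone, and the strand containing a row of that zone depends only on its position in the tuple.
The rows $A$ and $A'$ are on the same strand, $\alpha$.
Otherwise, for a zone in neither the first nor the last slice, another row would lie between them on $P$.
Likewise $B$ and $B'$ are on the same strand, $\beta$.

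Let $K$ be the graph whose vertices are the strands, with two distinct strands adjacent if they contain adjacent rows of a window.
Every subtree $T$ of $K$ gives a long $T$-pipe.
So $K$ has no subgraph isomorphic to $Y_r$, by Lemma~\ref{lem:branch}.
By Lemma~\ref{lem:tight} some slice is tight.
From now on we consider only this slice, and the zone and irregular pair belonging to it.

\begin{claim}\label{clm:order}
The following hold for rows of the zone.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Distinct rows of a window lie on distinct strands.
\item Let $C,D$ be adjacent rows and let $C',D'$ be adjacent rows, with $C,C'$ on one strand and $D,D'$ on another. If $C$ is strictly left of $C'$, then $D$ is strictly left of $D'$.
\item If two rows in a window are adjacent, then either both run from west to east as we go from left to right, or neither does.
\end{enumerate}
\end{claim}

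\begin{proof}
Take two rows of the zone on the same strand, and let $X$ be a cut through a vertex between them.
As $|X|=h$, some column of the grid avoids $X$.
Assign each row of the zone to the left or right of $X$, according to its vertex in this column.
Adjacent rows are assigned to the same side, while the two given rows are assigned to opposite sides.
This proves (a) and (b).

If (c) fails, there are column edges $c_1d_1$, $c_2d_2$, $c_3d_3$ such that $c_1,c_2,c_3$ run from left to right on one strand, and $d_1,d_2,d_3$ run from right to left on another.
Take a cut through $c_2$.
Since $c_1$ is left of the cut, $d_1$ is not right of it, so $d_3$ is left of it.
But $c_3$ is right of the cut, a contradiction.
\end{proof}

\begin{claim}\label{clm:degree}
The strands $\alpha$ and $\beta$ are adjacent in $K$, and each has degree two.
\end{claim}

\begin{proof}
By (a), the window of $A$ gives a path in $K$ on which $\alpha$ and $\beta$ are adjacent.
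Each of them is the middle vertex $v_0$ of a subpath $v_{-2r},\dots,v_{2r}$.
Suppose $v_0$ has a third neighbour $z$.
If $z$ is not among $v_{-r},\dots,v_r$, then these vertices and $z$ give a copy of $Y_r$.
Otherwise we may assume $z=v_d$ with $2\leq d\leq r$.
Then the path $v_{-r},\dots,v_0,v_d,\dots,v_{d+r-1}$ and the vertex $v_1$ give a copy of $Y_r$.
\end{proof}

By (a) and Claim~\ref{clm:degree}, some row $B''$ adjacent to $A'$ lies on $\beta$, and some row $A''$ adjacent to $B'$ lies on $\alpha$.
By (c), after reversing all strands if necessary, $x$ and $y$ are the right ends of $A$ and $B$.
So $A'$ is the next row to the right of $A$ on $\alpha$, and $B'$ is the next row to the right of $B$ on $\beta$.
By (b), $B''$ is strictly right of $B$, and $A''$ is strictly right of $A$.
If $B''\neq B'$, then $B'$ is strictly left of $B''$, and (b) puts $A''$ strictly left of $A'$.
This is impossible, as no row lies between $A$ and $A'$.

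Hence $B''=B'$, so $A'$ and $B'$ are adjacent.
The links at $x$ and $y$ are on different strands, and lead to the left ends of $A'$ and $B'$.
These ends are neighbours, by (c).
So $\{x,y\}$ is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vital}]
Suppose the theorem fails for $\Lambda$.
By the Grid Theorem and Lemmas~\ref{lem:grow} and~\ref{lem:standard}, for every $n$ there is a vital path $P_n$ in a gain graph $G_n$, in standard form, whose grid has $n$ rows and more than $\max\{n,12r+9\}$ columns.

List the west ports from top to bottom, followed by the east ports from top to bottom.
Break the list between any two consecutive ports that do not form a regular pair.
By Lemma~\ref{lem:regular}, this gives at most $b+2$ \emph{segments}.
The port at the end of a tail forms a segment by itself.
The links at a regular pair lead to a regular pair, so the links map each of the other segments onto a segment, either preserving or reversing its order.
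No segment is mapped to itself, since no link has equal ends or joins the two ports of a regular pair.
So these segments are matched in pairs.
For each matched pair, form a word over $\Lambda$ by listing the gains of its links, directed away from the earlier segment and in the order of that segment.

The \emph{type} of $G_n$ records the number of segments, which of them are west, which meet the tails at $s$ and at $t$, how the others are matched, and which matchings reverse order.
It also records the gains of the two tails and of $P_n$.
There are finitely many types.
Higman's Lemma~\cite{Hig} says that the words over a finite alphabet are well-quasi-ordered by the subsequence relation.
So there are $n<n'$ such that $G_n$ and $G_{n'}$ have the same type, and each word of $G_n$ is a subsequence of the corresponding word of $G_{n'}$.

We thus have an injection from the ports of $G_n$ to those of $G_{n'}$ that preserves west, east, and the order on each side.
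It carries tails to tails and links to links, with the same gains.
Its image has $n$ west ports and $n$ east ports.
Any set of fewer than $n$ vertices in the grid of $G_{n'}$ misses a column, the row of one of these west ports, and the row of one of these east ports.
By Menger's Theorem the grid has $n$ disjoint paths joining the two sets of ports.
By planarity they join the $i$th west port to the $i$th east port, just as the rows of $G_n$ do.

These paths, the tails, and the $n-1$ links in the image form an $s$-$t$ path of $G_{n'}$.
Its gain is that of $P_n$, and hence that of $P_{n'}$.
It misses the internal vertices of $n'-n$ links, so $P_{n'}$ is not vital, a contradiction.
\end{proof}

\begin{remark}\label{rem:ULT}
Suppose that $k$ disjoint paths, the $i$th from $s_i$ to $t_i$, span a graph and form the only linkage with those ends.
Give every edge gain $1$, and add a two-edge path from $t_i$ to $s_{i+1}$ for each $i<k$.
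Give the new edges, in order, the gains $(1\,2),(2\,3),\dots$ in a symmetric group.
A path with the product of these transpositions as its gain must use all the new edges in this order.
So the $k$ paths concatenate to a vital path, and Theorem~\ref{thm:vital} implies the Unique Linkage Theorem.
\end{remark}

We shall apply Theorem~\ref{thm:vital} in the following form.

\begin{corollary}\label{cor:avoid}
For each finite group $\Lambda$ there is an integer $n$ with the following property.
Given an $n$-grid model and a cycle $C$ in a $\Lambda$-gain graph, there is a cycle with the same gain as $C$ that is disjoint from some branch set.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:vital}, there is an integer $w$ such that no $\Lambda$-gain graph with a vital path has a $w$-grid model.
Let $n=2w$, and take a counterexample with as few vertices as possible.
Suppose a cycle $C'$ with the same gain as $C$ misses a vertex $v$.
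If $v$ is in no branch set, delete it.
Otherwise its branch set meets $C'$, and so has another vertex; switch, and contract a non-loop edge of that branch set at $v$.
In either case $C'$ survives, and every cycle with its gain still meets all branch sets.
This contradicts minimality.

So every cycle with the same gain as $C$ is Hamiltonian.
Deleting an edge of $C$ therefore leaves a vital path.
It also leaves a $w$-grid model, a contradiction.
\end{proof}

\section{The case with bounded branch-width}\label{sec:bw}

This section adapts to gain graphs the argument that Geelen, Gerards, and Whittle~\cite{GGW} give for graphs.
We first state the two results of theirs that we need.

Take a branch-decomposition, of width at most $k$, of a graph $G$ with at least two edges.
Subdivide one of its edges, attach a \emph{root edge} at the new vertex, and direct the tree away from the free end of the root edge.
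Every edge $a$ of the tree is either a \emph{leaf edge}, which corresponds to an edge of $G$, or is followed by two edges $a'$ and $a''$.
Let $E_a$ be the set of edges of $G$ corresponding to leaf edges at or below $a$.
The \emph{width} of $a$ is $|\partial E_a|$.
We say $a$ is \emph{linked} to $b$ if there is a directed path that begins with $a$ and ends with $b$, on which both $a$ and $b$ have the minimum width.
By~\cite[Theorem~2.1]{GGW}, the decomposition can be chosen so that
\begin{equation}\label{eq:lean}
|\partial Y|\geq|\partial E_a|\quad\text{whenever $a$ is linked to $b$ and $E_b\subseteq Y\subseteq E_a$.}
\end{equation}

\begin{lemma}[{\cite[Lemma~3.2]{GGW}}]\label{lem:trees}
Consider a sequence of such trees, with all widths at most $k$.
Let $\preceq$ be a quasi-order on their edges, with no infinite strictly descending sequence, such that $b\preceq a$ whenever $a$ is linked to $b$.
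If the leaf edges are well-quasi-ordered and the root edges are not, then there is an infinite antichain $a_1,a_2,\dots$ of non-leaf edges such that $a_i'\preceq a_j'$ and $a_i''\preceq a_j''$ whenever $i<j$.
\end{lemma}

\begin{theorem}\label{thm:wqo}
Let $\Lambda$ be a finite group and let $k$ be an integer.
The $\Lambda$-gain graphs of branch-width at most $k$ are well-quasi-ordered under minors.
\end{theorem}

\begin{proof}
Suppose there is an infinite sequence of them in which no term is a minor of a later term.
By passing to a subsequence, we may assume that each has at least two edges and that the numbers of isolated vertices are non-decreasing.
So we may assume there are no isolated vertices.
Choose a decomposition satisfying~\eqref{eq:lean} for each graph $G$ in the sequence.

A \emph{rooted} gain graph has a distinguished sequence of distinct vertices, its \emph{roots}.
When taking a \emph{rooted minor} we do not switch at a root, delete a root, or contract an edge between two roots; and isomorphisms must respect the sequence of roots.
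To each tree edge $b$ we assign a rooted gain graph $G_b$.
It will be $G[E_b]$, with roots $\partial E_b$ in some order, and with the gaining switched only at the roots.

We work down the tree.
If no edge above $b$ is linked to $b$, take any order and do not switch.
Otherwise, let $a$ be the nearest such edge.
By~\eqref{eq:lean} and Menger's Theorem, there are $|\partial E_a|$ disjoint paths from $\partial E_a$ to $\partial E_b$ with all their edges in $E_a-E_b$.
In $G_a$, switch at the non-root vertices of these paths so that their edges have gain $1$, and contract them.
Delete the other edges of $E_a-E_b$ and the resulting isolated vertices, and call the result $G_b$.
It has the stated form, because the paths meet $G[E_b]$ only in $\partial E_b$.

Write $b\preceq a$ when $G_b$ is isomorphic to a rooted minor of $G_a$.
Any higher edge that is linked to $b$ is also linked to the nearest one.
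So, by induction, $b\preceq a$ whenever $a$ is linked to $b$.
The leaf edges give only finitely many rooted gain graphs, and the root edges give the original sequence.
Let $a_1,a_2,\dots$ be the antichain provided by Lemma~\ref{lem:trees}.

For a non-leaf edge $a$, we obtain $G_a$ from $G_{a'}$ and $G_{a''}$ by switching each at its roots, identifying some pairs of roots, and selecting a sequence of the resulting vertices as the new roots.
There are only finitely many such recipes, so $a_i$ and $a_j$ have the same recipe for some $i<j$.
The rooted minor relation is preserved when both graphs are switched in the same way at their roots: before contracting an edge at a root, we switch its other end to match.
Hence $a_i'\preceq a_j'$ and $a_i''\preceq a_j''$ imply $a_i\preceq a_j$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\Gamma$ be a non-trivial finite group, and let $\Omega=(G,\cB)$ be an excluded minor for $\Gamma$-gainability.
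Take $\Lambda$, $S$, and $\lambda$ from Lemma~\ref{lem:encode}.
A $\Gamma$-gaining $\gamma$ of $G$ is \emph{correct} on a cycle $C$ if $C$ is in both or neither of $\cB$ and $\cB_\gamma$.
It is \emph{correct off} a subgraph $R$ if it is correct on every cycle disjoint from $R$.

Each proper minor of $\Omega$ supplies a gaining that is correct except in one place.
The next lemma says that a bounded number of gainings suffice for all the places in a large grid.

\begin{lemma}\label{lem:few}
There is an integer $N$, depending only on $\Gamma$, with the following property.
Let $m\geq 5$.
If the branch-width of $G$ is sufficiently large in terms of $m$ and $\Gamma$, then $G$ has an $m$-grid model and a set $\Phi$ of at most $N$ $\Gamma$-gainings such that, for each branch set $R$, some member of $\Phi$ is correct off $R$.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $\Gamma$ alone.
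By the Grid Theorem and Lemma~\ref{lem:grid}, we may switch $\lambda$ so that it is $1$ on every edge of a $2m$-grid model $W$.
Every cycle of $W$ is balanced, since $1\in S$.
Merge the branch sets in $2\times2$ squares.
This gives an $m$-grid model whose branch sets $R_i$, for $i\in I$, each contain a cycle.
Let $e_i$ be an edge in a cycle of $R_i$.

Delete or contract each $e_i$ in turn, keeping the graph biconnected, and call the resulting graph $H$.
What remains of $R_i$ is a connected subgraph $R_i'$ of $H$, and these subgraphs are the branch sets of an $m$-grid model in $H$.

Let $\Omega_i$ be the minor of $\Omega$ obtained by performing only the chosen operation on $e_i$.
It has a $\Gamma$-gaining, which we switch to be $1$ on what remains of $W$.
Giving $e_i$ gain $1$, we obtain a gaining $\gamma_i$ of $G$ that is $1$ on $W$ and correct off $R_i$.
The gainings $\lambda$ and $\gamma_i$ are $1$ on every edge $e_l$, so they induce gainings of $H$.
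Since $H$ underlies a minor of $\Omega_i$,
\begin{equation}\label{eq:compatible}
\gamma_i(C)=1\quad\text{for every cycle $C$ of $H$ with $\lambda(C)=1$.}
\end{equation}

\begin{claim}\label{clm:torso}
$H$ is obtained from a simple $3$-connected graph $H^*$ by replacing each edge $a=uv$ with a graph $A_a$, which we call a \emph{piece}, such that $A_a+uv$ is biconnected and $A_a$ meets at most four branch sets.
\end{claim}

\begin{proof}
Call a subgraph of $H$ \emph{small} if it meets at most four branch sets.
Given a $2$-separation of $H$, the rows and columns of the model that avoid the two separating vertices form a connected subgraph, which lies in one side.
If a branch set meets the other side, then both its row and its column contain a separating vertex.
So that other side is small.

Take Tutte's decomposition of $H$ along $2$-separations~\cite{Tut}, in which each torso is a simple $3$-connected graph, a cycle, or a graph with two vertices.
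Direct each edge of the decomposition tree away from its small side, and let $H^*$ be the torso at a sink.
Then each edge of $H^*$ corresponds to a small piece.
If $H^*$ has only two vertices, then the rows and columns avoiding them lie in one piece, which is not small.
If $H^*$ is a cycle, then some union of consecutive pieces meets between five and eight branch sets.
As $m^2-8>4$, this gives a $2$-separation with no small side.
So $H^*$ is $3$-connected.
\end{proof}

Direct each edge $a=uv$ of $H^*$ from $u$ to $v$.
For each $g\in\Lambda$ that is the $\lambda$-gain of a $u$-$v$ path in $A_a$, choose one such path $Q_{a,g}$.
Form $H^\#$ from $H^*$ by replacing $a$ with parallel edges $(a,g)$, one for each such $g$.
Define gainings of $H^\#$ by
\[
\lambda^\#(a,g)=g\qquad\text{and}\qquad\gamma_i^\#(a,g)=\gamma_i(Q_{a,g}).
\]
Let $\cB^\#$ be the set of cycles of $H^\#$ with $\lambda^\#$-gain $1$.
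Such a cycle does not use two parallel edges, so it expands to a cycle of $H$.
By~\eqref{eq:compatible}, each $\gamma_i^\#$ is $1$ on every cycle in $\cB^\#$.
An edge of $H^\#$ is \emph{rare} if it is in no cycle of $\cB^\#$.

\begin{claim}\label{clm:bounded}
The gainings $\gamma_i^\#$ fall into a bounded number of switching classes, and the number of rare edges is bounded.
\end{claim}

\begin{proof}
Let $\Delta$ be a finite group, and let $\delta$ be a $\Delta$-gaining of $H^\#$ that is $1$ on every cycle in $\cB^\#$.
Then $(\lambda^\#,\delta)$ is a $(\Lambda\times\Delta)$-gaining of the biased graph $(H^\#,\cB^\#)$.
By Theorem~\ref{thm:NS}, such gainings $\delta$ fall into at most $\nu(\Lambda\times\Delta)$ switching classes.
Taking $\Delta=\Gamma$ proves the first statement.

For the second, take $\Delta=\ZZ_2$, and consider the gainings in which a single rare edge has non-identity gain.
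If two of them were in the same switching class, then the two edges would form an edge cut of the $3$-connected graph $H^\#$.
So there are at most $\nu(\Lambda\times\ZZ_2)$ rare edges.
\end{proof}

Call $A_a$ \emph{rare} if some edge $(a,g)$ is rare.
Call $l\in I$ \emph{exceptional} if $R_l'$ meets a rare piece, and \emph{ordinary} otherwise.
By the two claims, the numbers of rare pieces and of exceptional indices are bounded.
Let $U\subseteq E(G)$ consist of the edges in rare pieces and the edges $e_l$ with $l$ exceptional.
If $l$ is ordinary, then $R_l$ is disjoint from $G[U]$.
Each vertex of $\partial U$ is an end of an exceptional $e_l$, or is one of the two vertices at which a rare piece is attached.
So $|\partial U|$ is bounded.

\begin{claim}\label{clm:outside}
If $\gamma_i^\#$ and $\gamma_j^\#$ are in the same switching class, then so are the restrictions of $\gamma_i$ and $\gamma_j$ to $G\del U$.
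\end{claim}

\begin{proof}
Choose $\eta\colon V(H)\to\Gamma$ so that $\gamma_i^\eta$ and $\gamma_j$ agree on every path $Q_{a,g}$.
Let $a=uv$, assume that $A_a$ is not rare, and let $Q$ be a $u$-$v$ path of $A_a$ with $\lambda(Q)=g$.
Some cycle in $\cB^\#$ contains $(a,g)$, and we can expand it to a cycle of $H$ using either $Q$ or $Q_{a,g}$.
By~\eqref{eq:compatible}, each of $\gamma_i^\eta$ and $\gamma_j$ gives these two paths the same gain.
Hence $\gamma_i^\eta(Q)=\gamma_j(Q)$.
By Lemma~\ref{lem:paths}, we can alter $\eta$ inside the pieces so that $\gamma_i^\eta$ and $\gamma_j$ agree on every edge of every piece that is not rare.

Regard $\eta$ as a function on $V(G)$.
It remains to consider $e_l$ for ordinary $l$.
The connected graph $R_l'$ meets no rare piece, and both $\gamma_i$ and $\gamma_j$ are $1$ on its edges.
So $\eta$ is constant on $R_l$, and $\gamma_i^\eta(e_l)=1=\gamma_j(e_l)$.
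\end{proof}

Switching does not affect correctness.
By Claims~\ref{clm:bounded} and~\ref{clm:outside}, we may therefore switch the gainings $\gamma_i$ so that they have only a bounded number of distinct restrictions to $G\del U$.

A \emph{system} is a set of internally disjoint paths in $G[U]$, each with a chosen direction, and each meeting $\partial U$ precisely in its two distinct ends.
Its \emph{$i$-trace} is the set of tuples $(x,y,\lambda(Q),\gamma_i(Q))$, where $Q$ is a path of the system directed from $x$ to $y$.
Say that ordinary indices $i$ and $j$ are \emph{equivalent} if $\gamma_i$ and $\gamma_j$ agree on $G\del U$, and the set of all $i$-traces equals the set of all $j$-traces.
As $|\partial U|$ is bounded, so is the number of equivalence classes.

\begin{claim}\label{clm:equivalent}
If $i$ and $j$ are equivalent, then $\gamma_i$ is correct off $R_j$.
\end{claim}

\begin{proof}
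Let $C$ be a cycle disjoint from $R_j$.
If $C$ lies in $G[U]$, then it is disjoint from $R_i$, so $\gamma_i$ is correct on it.
Otherwise, the edges of $C$ in $U$ form a system, in which no two paths have the same pair of ends.
Replace it by a system whose $j$-trace equals the $i$-trace of the original, keeping one path for each tuple.
We obtain a cycle $C'$ with $\lambda(C')=\lambda(C)$ and $\gamma_j(C')=\gamma_i(C)$.
By Lemma~\ref{lem:encode}, $C'$ is balanced if and only if $C$ is.
Since $C'$ is disjoint from $R_j$, the gaining $\gamma_j$ is correct on $C'$.
So $\gamma_i$ is correct on $C$.
\end{proof}

Let $\Phi$ consist of $\gamma_i$ for one index $i$ from each equivalence class, together with $\gamma_l$ for every exceptional $l$.
Then $|\Phi|$ is bounded, and Claim~\ref{clm:equivalent} completes the proof.
\end{proof}

\begin{theorem}\label{thm:bw}
For each non-trivial finite group $\Gamma$, the excluded minors for $\Gamma$-gainability have bounded branch-width.
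\end{theorem}

\begin{proof}
Let $n\geq5$ be large enough for Corollary~\ref{cor:avoid} to hold for the group $\Lambda\times\Gamma$.
Take $N$ from Lemma~\ref{lem:few}, and let $m=n^N$.
If the branch-width of $G$ is large enough, we obtain an $m$-grid model and a set $\Phi$ as in that lemma.
Colour each branch set with a member of $\Phi$ that is correct off it.

Any $n^N\times n^N$ array with at most $N$ colours has a square subarray that can be divided into $n\times n$ equal squares, all containing a common colour.
To see this, divide the whole array into $n\times n$ equal squares and choose a colour that occurs.
Either it occurs in every square, or we apply induction on $N$ to a square that omits it.
By merging the branch sets in each square, we obtain $\gamma\in\Phi$ and an $n$-grid model such that $\gamma$ is correct off every one of its branch sets.

Since $\Omega$ is not $\Gamma$-gainable, $\gamma$ is incorrect on some cycle $C$.
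Apply Corollary~\ref{cor:avoid} to the gaining $(\lambda,\gamma)$.
It gives a cycle $C'$, with the same gain as $C$, that is disjoint from a branch set.
Thus $\gamma$ is correct on $C'$.
But by Lemma~\ref{lem:encode}, whether $\gamma$ is correct on a cycle depends only on the $(\lambda,\gamma)$-gain of that cycle.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is trivial, the only excluded minor is an unbalanced loop.
Otherwise, Lemma~\ref{lem:encode} describes every excluded minor by a gain graph over the finite group $(\Gamma\times\ZZ_2)^3$.
These gain graphs have bounded branch-width, by Theorem~\ref{thm:bw}.
If there were infinitely many excluded minors, then by Theorem~\ref{thm:wqo} one of the gain graphs would be a minor of another.
The corresponding excluded minor would then be a minor of a different excluded minor, which is impossible.
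\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $\cG$ be a minor-closed class of $\Gamma$-gainable biased graphs.
An excluded minor for $\cG$ that is not $\Gamma$-gainable is an excluded minor for $\Gamma$-gainability.
By Theorem~\ref{thm:main}, there are finitely many of these.
The others form an antichain of $\Gamma$-gainable biased graphs, which proves one direction of (i).
Conversely, let $\mathcal{A}$ be such an antichain.
Every member of $\mathcal{A}$ is an excluded minor for the class of $\Gamma$-gainable biased graphs with no minor in $\mathcal{A}$.
This proves the other direction.

For (ii), let $J\notin\cG$ be planar, with every cycle balanced.
Then $J$ is a proper minor of every sufficiently large grid in which all cycles are balanced.
By the Grid Theorem and Lemma~\ref{lem:grid}, it is a proper minor of every $\Gamma$-gainable biased graph of sufficiently large branch-width.
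So the $\Gamma$-gainable excluded minors for $\cG$ have bounded branch-width, and Theorem~\ref{thm:wqo} shows that there are finitely many of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFM}
N.~Brettell, R.~Campbell, D.~Funk, and D.~Mayhew,
\emph{The excluded minors for $\ZZ_3$-gainable and regular biased graphs},
arXiv:2606.23826 (2026).

\bibitem{CGKTW}
D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M. Thilikos, and S.~Wiederrecht,
\emph{Optimal bounds for the $k$-disjoint paths problem},
arXiv:2605.14902 (2026).

\bibitem{DFP}
M.~DeVos, D.~Funk, and I.~Pivotto,
\emph{When does a biased graph come from a group labelling?},
Adv. in Appl. Math. \textbf{61} (2014), 1--18.

\bibitem{GGW}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle,
\emph{Branch-width and well-quasi-ordering in matroids and graphs},
J. Combin. Theory Ser. B \textbf{84} (2002), 270--290.

\bibitem{Hig}
G.~Higman,
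\emph{Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Huy09}
T.~Huynh,
\emph{The linkage problem for group-labelled graphs},
PhD thesis, University of Waterloo, 2009.

\bibitem{Huy26}
T.~Huynh,
\emph{The $k$-disjoint paths problem for group-labelled graphs},
arXiv:2611.34307 (2026).

\bibitem{KW}
K.~Kawarabayashi and P.~Wollan,
\emph{A shorter proof of the graph minor algorithm: the unique linkage theorem},
Proc. 42nd ACM Symposium on Theory of Computing, 2010, 687--694.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum,
\emph{An algorithm for planarity testing of graphs},
Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{LY}
C.-H. Liu and Y.~Yoo,
\emph{Disjoint paths problem with group-expressible constraints},
Proc. 57th ACM Symposium on Theory of Computing, 2025.

\bibitem{NS}
N.~A. Neudauer and D.~Slilaty,
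\emph{Bounding and stabilizing realizations of biased graphs with a fixed group},
J. Combin. Theory Ser. B \textbf{122} (2017), 149--166.

\bibitem{GM4}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. IV. Tree-width and well-quasi-ordering},
J. Combin. Theory Ser. B \textbf{48} (1990), 227--254.

\bibitem{GM5}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. V. Excluding a planar graph},
J. Combin. Theory Ser. B \textbf{41} (1986), 92--114.

\bibitem{GM10}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. X. Obstructions to tree-decomposition},
J. Combin. Theory Ser. B \textbf{52} (1991), 153--190.

\bibitem{GM20}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. XX. Wagner's conjecture},
J. Combin. Theory Ser. B \textbf{92} (2004), 325--357.

\bibitem{GM21}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. XXI. Graphs with unique linkages},
J. Combin. Theory Ser. B \textbf{99} (2009), 583--616.

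\bibitem{Tut}
W.~T. Tutte,
\emph{Connectivity in graphs},
University of Toronto Press, 1966.

\bibitem{Zas81}
T.~Zaslavsky,
\emph{Characterizations of signed graphs},
J. Graph Theory \textbf{5} (1981), 401--406.

\bibitem{Zas89}
T.~Zaslavsky,
\emph{Biased graphs. I. Bias, balance, and gains},
J. Combin. Theory Ser. B \textbf{47} (1989), 32--52.

\end{thebibliography}

\end{document}
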